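\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Short proofs of norm inequalities]{Short proofs of norm inequalities for weighted Dirichlet spaces and conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bergman space, conformal map, Dirichlet space, doubling weight, Koebe's theorem}
\subjclass[2020]{30H20, 30C55}

\begin{abstract}
Short self-contained proofs are given for the principal results of P\'erez-Gonz\'alez, R\"atty\"a and Vesikko on radial weights and conformal maps. Their Bergman norm inequality is obtained for all parameters at once from one identity and Chebyshev's inequality. Their geometric characterizations of conformal maps are obtained by discarding the scales on which the maximum modulus grows slowly, and applying Koebe's one-quarter theorem on the others. No decomposition of power series and no previously known characterization of doubling weights is assumed.
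\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\H(\D)$ for the analytic functions in the unit disc $\D$, $dA$ for the area measure, and $D(a,\rho)$ for the open disc of center $a$ and radius $\rho$. For $f\in\H(\D)$ and $0\le r<1$, set
$$
M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta,\quad 0<p<\infty,
\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|.
$$
These means are non-decreasing in $r$.

By a radial weight we mean an integrable $\om:[0,1)\to[0,\infty)$ whose tail $\omg(r)=\int_r^1\om(t)\,dt$ never vanishes. Functions of $r$ are extended radially to $\D$. We put
$$
\om_x=\int_0^1r^x\om(r)\,dr,\qquad \om_{[\beta]}(r)=(1-r)^\beta\om(r),
$$
and define the Bergman and Dirichlet norms by
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA,\qquad
\|f\|_{D^p_\om}^p=\|f'\|_{A^p_\om}^p+|f(0)|^p.
$$
The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the weights and the exponents, but never on $f$.

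The class $\DD$ consists of the weights with $\omg(r)\lesssim\omg\left(\frac{1+r}2\right)$ on $[0,1)$. It is enough to check this for $r$ close to $1$. The class $\Dd$ consists of the weights for which there are $C,K>1$ with $\omg(r)\ge C\omg\left(1-\frac{1-r}K\right)$ on $[0,1)$. Finally, $\DDD=\DD\cap\Dd$.

The paper \cite{PRV} of P\'erez-Gonz\'alez, R\"atty\"a and Vesikko has two parts, one on norm inequalities and one on conformal maps. The purpose of this note is to give simpler proofs, at full strength, of the leading theorem of each part (Theorems~\ref{T1} and~\ref{T3} below) and of a companion of each (Theorems~\ref{T2} and~\ref{T4}). Theorems~2, 3 and~8 of \cite{PRV} are not treated. We begin with \cite[Theorem~1]{PRV}.

\begin{theorem}\label{T1}
Let $0<p,q<\infty$ and let $\om$ be a radial weight. The inequality
\begin{equation}\label{eq:main}
\|f\|_{A^p_{\om_{[q-1]}}}\le C\|f\|_{A^p_{\omg_{[q-2]}}},\quad f\in\H(\D),
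\end{equation}
holds with some $C=C(p,q,\om)$ if and only if $\omg_{[q-2]}\in\DD$ or $\omg_{[q-2]}\notin L^1$.
\end{theorem}

The case $q=1$ is due to Pel\'aez and R\"atty\"a \cite[Theorem~8]{PR2020}. The proof in \cite{PRV} quotes that case, treats the necessity separately for $q<1$ and $q>1$, passes from discrete to continuous moments, and then quotes a description of $\DD$ from \cite{PR2021}. Like those authors, we integrate by parts and test with monomials. However, the single identity \eqref{eq:identity} serves for both implications and every $q$, and the doubling property is read off from one moment at a time. R\"atty\"a and Wang \cite{RW} have recently found a moment criterion for embeddings between arbitrary radially weighted Bergman spaces. It rests on a theorem of Doubtsov on logarithmically convex integral means, and is not needed here.

Let $\U$ be the class of injective functions in $\H(\D)$, and let $\SSS=\{f\in\U:f(0)=0,\ f'(0)=1\}$. With $\Delta|f|^p=p^2|f|^{p-2}|f'|^2$, set
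$$
\|f\|_{H^p_\om}^p=\int_0^1\left(\int_{D(0,r)}\Delta|f|^p\,dA\right)\om(r)\,dr=\int_\D\Delta|f|^p\,\omg\,dA.
$$
The next result is \cite[Theorem~4]{PRV}. It is combined there with Theorem~\ref{T1} to refine the Littlewood-Paley estimate of \cite{PR2021}.

\begin{theorem}\label{T2}
Let $\om$ be a radial weight and $\nu=\omg_{[p-2]}$.
\begin{itemize}
\item[\rm(i)] For $0<p<2$, the estimate $\|f\|_{H^p_\om}\lesssim\|f'\|_{A^p_\nu}$ holds on $\H(\D)$ if and only if $\nu\in\DD$ or $\nu\notin L^1$.
\item[\rm(ii)] For $2<p<\infty$, the estimate $\|f'\|_{A^p_\nu}\lesssim\|f\|_{H^p_\om}$ holds on $\H(\D)$ if and only if $\om\in\DD$.
\end{itemize}
On $\SSS$ both estimates hold for every $\om$.
\end{theorem}

For this theorem we keep the scheme of averaging local estimates, which goes back to Luecking \cite{Lu} and is used in \cite{PRV}. The gain is more modest here: the Hardy-Stein formula and Carleson squares are no longer needed.

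We turn to conformal maps, and write
\begin{gather*}
J^p_\om(f)=\int_0^1M_\infty^p(r,f)\om(r)\,dr,\qquad
\|f\|_{S^p_\om}^p=\int_0^1\left(\int_{D(0,r)}|f'|^2\,dA\right)^{\frac p2}\om(r)\,dr,\\
I_{p,q,\om}(f)=\int_0^1M_q^p(r,f')(1-r)^{p(1-\frac1q)}\om(r)\,dr.
\end{gather*}
The last two results are \cite[Theorems~6 and~7]{PRV}, except that $p\ge2$ is assumed there also in \eqref{eq:I}.

\begin{theorem}\label{T3}
If $0<p<\infty$ and $\om\in\DDD$, then
$$
\|f\|_{H^p_\om}^p+|f(0)|^p\asymp\|f\|_{S^p_\om}^p+|f(0)|^p\asymp J^p_\om(f),\quad f\in\U.
$$
\end{theorem}

\begin{theorem}\label{T4}
If $0<p<\infty$, $2\le q<\infty$ and $\om\in\DDD$, then
\begin{equation}\label{eq:I}
I_{p,q,\om}(f)+|f(0)|^p\asymp J^p_\om(f),\quad f\in\U.
\end{equation}
If $p\ge2$, then $\|f\|^p_{D^p_{\om_{[p-1]}}}$ and $\|f\|^p_{D^p_{\omg_{[p-2]}}}$ are also comparable to $J^p_\om(f)$ on $\U$.
\end{theorem}

For standard weights, results of the type of Theorem~\ref{T3} originate with Holland and Twomey \cite{HT} and Mateljevi\'c and Pavlovi\'c \cite{MP}. For $\om\equiv1$, the estimate \eqref{eq:I} is in \cite{PRV2}.

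The proof of Theorem~\ref{T3} in \cite{PRV} uses a block decomposition theorem for power series with positive coefficients. It has one chain of inequalities for $p<2$ and another for $p\ge2$. The latter passes through Theorems~\ref{T1} and~\ref{T2}, a Hardy-Littlewood inequality for $M_\infty$, and several descriptions of weight classes. We replace all this by two observations. The scales on which $M_\infty^p$ fails to double can be omitted from $J^p_\om$. On every other scale, the image of $f$ contains a disc of radius comparable to the maximum modulus. The argument is the same for all $p$, and it does not use Theorems~\ref{T1} and~\ref{T2}. The omission of slowly growing terms is a standard stopping time device, and the easy upper estimates by $J^p_\om$ are those of \cite{PRV,PRV2}.

Apart from basic complex analysis, we quote only the following textbook results, the last two solely for Theorem~\ref{T2}.
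\begin{itemize}
\item Koebe's theorem \cite[Chapter~2]{Duren}: if $f$ is univalent in $D(a,\rho)$, then its image contains $D(f(a),\rho|f'(a)|/4)$.
\item The Bloch-Landau theorem \cite[Chapter~XII]{Conway}: there is an absolute constant $L>0$ such that $g(\D)$ contains a disc of radius $L|g'(0)|$ for each $g\in\H(\D)$.
\item The growth and distortion theorems \cite[Chapter~2]{Duren}: uniformly in $f\in\SSS$, we have $|f(z)|\asymp|z|$ and $|f'(z)|\asymp1$ for $|z|\le\frac12$, and $(1-|z|)|f'(z)/f(z)|\le3$ for $|z|\ge\frac12$.
\end{itemize}

\section{Proof of Theorem~\ref{T1}}

The function $\Phi(r)=2\pi rM_p^p(r,f)$ is continuous and non-decreasing, and $\Phi(0)=0$. So Fubini's theorem gives $\|f\|^p_{A^p_\sigma}=\int_0^1\widehat\sigma\,d\Phi$ for each radial weight $\sigma$. This yields the well-known implication
\begin{equation}\label{eq:tails}
\widehat\mu\lesssim\widehat\nu\ \text{ near }1\quad\Longrightarrow\quad\|f\|_{A^p_\mu}\lesssim\|f\|_{A^p_\nu},\quad f\in\H(\D),
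\end{equation}
for radial weights $\mu$ and $\nu$, because away from $1$ both tails are comparable to a constant.

The next lemma is essentially due to Pel\'aez and R\"atty\"a, as is the idea of splitting the moment integral \cite[proof of Theorem~6]{PR2021}. We prove it in a form that applies directly to the moments produced by monomials.

\begin{lemma}\label{L:moments}
Let $\sigma$ be a radial weight, $A,\beta,p>0$ and $b\in\mathbb R$. If $x^\beta(\sigma_{[\beta]})_x\le A\sigma_x$ for $x=np+b$ and all large integers $n$, then $\sigma\in\DD$.
\end{lemma}

\begin{proof}
Let $r\ge\frac12$ be close to $1$, and put $s=\frac{1+r}2$ and $B=(2A)^{1/\beta}$. Take the least $x=np+b$ with $x(1-s)\ge B$. Then $x(1-r)\le2B+p$. Since $x^\beta(1-t)^\beta\ge2A$ on $[0,s]$, the hypothesis gives $\int_0^st^x\sigma(t)\,dt\le\sigma_x/2$. Hence
$$
r^x\widehat\sigma(r)\le\sigma_x\le2\int_s^1t^x\sigma(t)\,dt\le2\widehat\sigma(s).
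$$
As $r^x\ge4^{-x(1-r)}\ge4^{-2B-p}$, this is the doubling condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $\mu=\om_{[q-1]}$ and $\nu=\omg_{[q-2]}$. If $\nu\notin L^1$, then the right side of \eqref{eq:main} is infinite for $f\not\equiv0$, so we assume $\nu\in L^1$. The function $(1-r)\nu(r)=(1-r)^{q-1}\omg(r)$ has derivative $-\mu-(q-1)\nu$. It tends to $0$ along some sequence $r\to1$, because $\nu\in L^1$. Therefore $\mu\in L^1$ and
\begin{equation}\label{eq:identity}
(1-r)\nu(r)=\widehat\mu(r)+(q-1)\widehat\nu(r),\quad0\le r<1.
\end{equation}

Let $\nu\in\DD$ and $r\ge\frac12$. Since $\omg$ is non-increasing, $\nu(r)\lesssim\nu(t)$ for $2r-1\le t\le r$. Thus $(1-r)\nu(r)\lesssim\widehat\nu(2r-1)\lesssim\widehat\nu(r)$. Now \eqref{eq:identity} gives $\widehat\mu(r)\lesssim\widehat\nu(r)$, and \eqref{eq:main} follows from \eqref{eq:tails}.

Conversely, \eqref{eq:main} for $f(z)=z^n$ says that $\mu_x\le C^p\nu_x$ for $x=np+1$. Multiply \eqref{eq:identity} by $xr^{x-1}$ and integrate to get
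$$
x(\nu_{[1]})_x\le x(\nu_{[1]})_{x-1}=\mu_x+(q-1)\nu_x\le(C^p+q)\nu_x.
$$
Hence $\nu\in\DD$ by Lemma~\ref{L:moments}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Here and in the next section we use an obvious fact, in which the smaller disc is the one tangent to $\partial D(c,R)$ at a point farthest from the origin:
\begin{equation}\label{eq:disc}
D(c,R)\ \text{contains a disc of radius $R/4$ on which }\ R/2\le|w|\le|c|+R.
\end{equation}

\begin{lemma}\label{L:local}
For $g$ analytic in $D(0,3)$ we have
$$
\int_\D\Delta|g|^p\,dA\lesssim\int_{D(0,3)}|g'|^p\,dA\quad(0<p<2),
\qquad
|g'(0)|^p\lesssim\int_\D\Delta|g|^p\,dA\quad(p>2).
$$
\end{lemma}

\begin{proof}
Let $p<2$. By homogeneity and the subharmonicity of $|g'|^p$, it suffices to bound the left side when $|g'|\le1$ on $D(0,2)$. If $|g(0)|\ge2$, then $|g|\ge1$ and $\Delta|g|^p\le p^2$ on $\D$. Otherwise $|g|\le4$ on $D(0,2)$. Fix $\varphi\in C_c^\infty(D(0,2))$ with $\varphi\ge0$ and $\varphi=1$ on $\D$. Green's formula for the smooth subharmonic functions $(|g|^2+\varepsilon)^{p/2}$ and Fatou's lemma then give
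$$
\int_\D\Delta|g|^p\,dA\le\int|g|^p\Delta\varphi\,dA\le4^p\|\Delta\varphi\|_{L^1}.
$$

If $p>2$, then $\int_\D\Delta|g|^p\,dA\ge p^2\int_{g(\D)}|w|^{p-2}\,dA(w)\gtrsim|g'(0)|^p$ by the Bloch-Landau theorem and \eqref{eq:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume $\nu\in L^1$: this is automatic in (ii), and otherwise the estimate in (i) is trivial. Put $\omg(t)=\omg(0)$ for $t<0$. For $a\in\D$, let
$$
\delta_a=\frac{1-|a|}6,\qquad D_a=D(a,\delta_a),\qquad D_a^*=D(a,3\delta_a),\qquad d\tau(a)=\frac{dA(a)}{(1-|a|)^2}.
$$
For $z,\zeta\in D_a^*$ we have $1-|\zeta|\asymp\delta_a$ and $1-|z|\le3(1-|\zeta|)$, so $\omg(z)\le\omg(3|\zeta|-2)$. Also, $\tau\{a:\zeta\in D_a\}\asymp\tau\{a:\zeta\in D_a^*\}\asymp1$ for $\zeta\in\D$. We apply Lemma~\ref{L:local} to $g(z)=f(a+\delta_az)$ and use Fubini's theorem.

If $p<2$, this gives
$$
\|f\|^p_{H^p_\om}\asymp\int_\D\int_{D_a}\Delta|f|^p\,\omg\,dA\,d\tau(a)
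\lesssim\int_\D\Big(\sup_{D_a}\omg\Big)\delta_a^{p-2}\int_{D_a^*}|f'|^p\,dA\,d\tau(a)
\lesssim\|f'\|^p_{A^p_\sigma},
$$
where $\sigma(r)=(1-r)^{p-2}\omg(3r-2)$. For $r\ge\frac23$ we have $\widehat\sigma(r)=3^{1-p}\widehat\nu(3r-2)$. So $\nu\in\DD$ implies the estimate in (i) by \eqref{eq:tails}. If $p>2$, we get
$$
\|f'\|^p_{A^p_\nu}\lesssim\int_\D\omg(a)\int_{D_a}\Delta|f|^p\,dA\,d\tau(a)
\lesssim\int_\D\Delta|f|^p(\zeta)\,\omg(3|\zeta|-2)\,dA(\zeta),
$$
so $\om\in\DD$ implies the estimate in (ii).

For the converses take $f(z)=z^n$ with $n$ large, and let $x=np-1$. Then $\|f\|^p_{H^p_\om}\asymp x^2(\omg)_x$ and $\|f'\|^p_{A^p_\nu}\asymp x^p\nu_{x+2-p}$. The estimate in (i) gives $x^{2-p}(\nu_{[2-p]})_x\lesssim\nu_{x+2-p}\le\nu_x$, so $\nu\in\DD$ by Lemma~\ref{L:moments}. The estimate in (ii) gives $x^{p-2}(\omg_{[p-2]})_x\le x^{p-2}\nu_{x+2-p}\lesssim(\omg)_x$, so $\omg\in\DD$ by the same lemma. Then $\om\in\DD$, because for $r\ge\frac12$ and $s=\frac{1+r}2$,
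$$
(1-r)\omg(r)\le\int_{2r-1}^1\omg(t)\,dt\lesssim\int_s^1\omg(t)\,dt\le(1-r)\omg(s).
$$

Finally, for $f\in\SSS$ we argue as in \cite{PRV} and compare the integrands:
$$
\Delta|f|^p\,\omg=p^2\big((1-|z|)|f'/f|\big)^{2-p}\,|f'|^p\nu.
$$
By the growth and distortion theorems, this gives the required inequality pointwise for $|z|\ge\frac12$, while both integrals over $D(0,\frac12)$ are comparable to $1$.
\end{proof}

\section{Proofs of Theorems~\ref{T3} and~\ref{T4}}

Let $\om\in\DDD$. By iterating the condition defining $\Dd$, we find $K\ge2$ such that
$$
r_n=1-K^{-n},\qquad\lambda_n=\omg(r_n),\qquad n\ge0,
$$
satisfy $\lambda_{n+1}\le\lambda_n/4$. Since $\om\in\DD$, also $\lambda_n\lesssim\lambda_{n+1}$. Consequently both $\om$ and $\omg_{[-1]}$ give the interval $[r_n,r_{n+1}]$ a mass comparable to $\lambda_n$. If $\sigma$ is either of these two weights and $\alpha\in\mathbb R$, it follows that
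\begin{equation}\label{eq:discrete}
\int_0^1\Phi(r)(1-r)^\alpha\sigma(r)\,dr\asymp\sum_{n=1}^\infty\Phi(r_n)K^{-n\alpha}\lambda_n
\end{equation}
for all non-decreasing $\Phi\ge0$.

For $f\in\H(\D)$, write $m_n=M_\infty(r_n,f)$ and $G=\{n\ge1:m_n^p>2m_{n-1}^p\}$.

\begin{lemma}\label{L:scales}
We have $J^p_\om(f)\asymp|f(0)|^p+\sum_{n\in G}m_n^p\lambda_n$. For each $n\in G$ there is a point $z_n$ with $|z_n|\le r_n$ and $|f'(z_n)|\gtrsim K^nm_n$.
\end{lemma}

\begin{proof}
Put $a_n=m_n^p\lambda_n$. Then $a_0=\lambda_0|f(0)|^p\lesssim a_1$, so $J^p_\om(f)\asymp\sum_{n\ge0}a_n$ by \eqref{eq:discrete}. If $n\ge1$ is not in $G$, then $a_n\le a_{n-1}/2$. Each run of such terms thus adds up to at most the term preceding it, and $\sum_{n\ge0}a_n\le2a_0+2\sum_{n\in G}a_n$.

For $n\in G$, choose $|\xi|=1$ with $|f(r_n\xi)|=m_n$. Then
$$
(1-2^{-1/p})m_n\le m_n-m_{n-1}\le|f(r_n\xi)-f(r_{n-1}\xi)|\le K^{1-n}M_\infty(r_n,f'),
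$$
which provides $z_n$.
\end{proof}

For $n\in G$, let $B_n=D(z_n,r_{n+1}-r_n)$. This disc lies in $D(0,r_{n+1})$, and its radius is comparable to $K^{-n}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $f\in\U$ and $\Omega_r=f(D(0,r))$. By a change of variable, $\|f\|^p_{S^p_\om}$ and $\|f\|^p_{H^p_\om}$ are the integrals against $\om(r)\,dr$ of
\begin{equation}\label{eq:two}
\Area(\Omega_r)^{\frac p2}\qquad\text{and}\qquad p^2\int_{\Omega_r}|w|^{p-2}\,dA(w),
\end{equation}
respectively. Since $\Omega_r\subset D(0,M_\infty(r,f))$, both quantities are $\lesssim M_\infty^p(r,f)$. Together with $|f(0)|^p\lesssim J^p_\om(f)$, this proves the upper estimates.

Let $n\in G$. By Koebe's theorem, $f(B_n)$ contains $D(f(z_n),\delta m_n)$, where $\delta=\delta(p,K)>0$. As $|f(z_n)|\le m_n$, \eqref{eq:disc} shows that $\Omega_{r_{n+1}}$ contains a disc of radius $\delta m_n/4$ on which $|w|\asymp m_n$. Hence both quantities in \eqref{eq:two} are $\gtrsim m_n^p$ on $[r_{n+1},r_{n+2}]$, an interval of $\om$-mass comparable to $\lambda_n$. Summing over $G$, we see that each of $\|f\|^p_{S^p_\om}$ and $\|f\|^p_{H^p_\om}$ dominates $\sum_{n\in G}m_n^p\lambda_n$. Lemma~\ref{L:scales} completes the proof.
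\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $f\in\U$ and $b_n=K^{-n(1-\frac1q)}M_q(r_n,f')$. By \eqref{eq:discrete}, $I_{p,q,\om}(f)\asymp\sum_{n\ge1}b_n^p\lambda_n$. For $q=p$, \eqref{eq:discrete} with $\Phi(r)=rM_p^p(r,f')$ and $\alpha=p-1$ shows that this sum is also comparable to $\|f'\|^p_{A^p_{\om_{[p-1]}}}$ and to $\|f'\|^p_{A^p_{\omg_{[p-2]}}}$. So it suffices to prove that
\begin{equation}\label{eq:last}
|f(0)|^p+\sum_{n\ge1}b_n^p\lambda_n\asymp J^p_\om(f).
\end{equation}

Cauchy's estimate gives $|f'|\lesssim K^nm_{n+2}$ on $D(0,r_{n+1})$. Since $q\ge2$, we have for $n\ge1$
$$
b_n^q\lesssim K^{-n(q-2)}\int_{r_n<|z|<r_{n+1}}|f'|^q\,dA
\lesssim m_{n+2}^{q-2}\Area(\Omega_{r_{n+1}})\le\pi m_{n+2}^q.
$$
This and $\lambda_n\asymp\lambda_{n+2}$ give the inequality $\lesssim$ in \eqref{eq:last}.

If $n\in G$, then $|z|$ ranges over an interval of length $\lesssim K^{-n}$ as $z$ ranges over $B_n$. Thus subharmonicity yields
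$$
(K^nm_n)^q\lesssim|f'(z_n)|^q\lesssim K^{2n}\int_{B_n}|f'|^q\,dA\lesssim K^nM_q^q(r_{n+1},f').
$$
That is, $m_n\lesssim b_{n+1}$, and the inequality $\gtrsim$ in \eqref{eq:last} follows from Lemma~\ref{L:scales}.
\end{proof}

\end{document}
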